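\documentclass[11pt,a4paper,twoside]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\bd}{{\partial\Omega}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\title{The Navier-Stokes system with time-dependent\\ Robin-type boundary conditions: Lipschitz domains,\\
critical data and optimal regularity in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve the incompressible 3D Navier-Stokes system with the boundary conditions $\nu\cdot u=0$ and
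$\nu\times\curl u=[\beta(t)u]_{\rm tan}$ in an arbitrary bounded Lipschitz domain, for initial data in $L^3$.
The matrix $\beta$ needs no symmetry, no sign and no regularity in time. If $\beta$ is of class $H^{1/4}$ in
time and the initial vorticity is in $L^2$, then $\partial_tu$ is square integrable in space and time.
The condition $H^{1/4}$ is necessary already for scalar coefficients in a ball. We also show that square
integrability of $\Delta u$ depends on the regularity of $\beta$ in space, with H\"older threshold $1/2$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with outer unit normal $\nu$, and let $0<\tau<\infty$.
The subject of this paper is the Robin-Navier-Stokes system
\begin{equation}
\label{RNS}\tag{RNS}
\left\{
\begin{array}{rclcl}
\partial_tu-\Delta u+\nabla\pi-u\times\curl u&=&0&\mbox{in}&(0,\tau)\times\Omega\\[4pt]
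\dv u&=&0&\mbox{in}&(0,\tau)\times\Omega\\[4pt]
\nu\cdot u\ =\ 0,\quad\nu\times\curl u&=&[\beta u]_{\rm tan}&\mbox{on}&(0,\tau)\times\bd\\[4pt]
u(0)&=&u_0&\mbox{in}&\Omega,
\end{array}\right.
\end{equation}
where $\beta:(0,\tau)\times\bd\to\mathscr{M}_3(\R)$ is measurable and $[w]_{\rm tan}=w-(\nu\cdot w)\nu$.
On a $\sC^{1,1}$ boundary these conditions express Navier's law of slip with friction, $\beta$ being a linear
combination of the friction matrix and the Weingarten map. The natural spaces are
$$
H=\bigl\{u\in L^2(\Omega,\R^3);\ \dv u=0,\ \nu\cdot u=0\bigr\},\qquad
V=\bigl\{u\in H;\ \curl u\in L^2(\Omega,\R^3)\bigr\},
$$
with $\|u\|_V^2=\|u\|_2^2+\|\curl u\|_2^2$. Monniaux and Ouhabaz \cite{MO15} obtained a solution
$u\in H^1(0,\tau,H)$ when $\Omega$ is convex or $\sC^{1,1}$, $u_0$ is small in $V$, and $\beta$ is bounded,
symmetric, nonnegative, has $\nu$ as an eigenvector and is piecewise H\"older continuous in time of order
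$\alpha>1/2$. We remove or weaken each of these hypotheses.

Set $q=4$ if $\Omega$ is convex or $\sC^1$, and $q=\infty$ otherwise. Our only standing assumption is
\begin{equation}
\label{B0}
\Lambda:=\int_0^\tau\bigl(1+\|\beta(t)\|_{L^q(\bd)}\bigr)^4\dd t<\infty .
\end{equation}
By a \emph{solution} of \eqref{RNS} on $[0,T]$ we mean a function $u\in\sC([0,T],H\cap L^3)$ with $u(0)=u_0$,
$\curl u\in L^2_{\rm loc}((0,T],L^3)$ and $\int_{t/2}^t\|\curl u\|_3^2\dd s\to0$ as $t\to0$, such that
\begin{equation}
\label{weak}
\frac{\rm d}{{\rm d}t}\langle u,v\rangle_\Omega+\langle\curl u,\curl v\rangle_\Omega
+\langle\beta u,v\rangle_\bd=\langle u\times\curl u,v\rangle_\Omega\qquad\mbox{for all }v\in V
\end{equation}
in the sense of distributions on $(0,T)$. The pressure is recovered in Proposition~\ref{prop:pressure}.
Here is our main theorem.

\begin{theorem}
\label{thm:main}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain. There is a constant $C_\Omega$ such that the following
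holds for every $\beta$ satisfying \eqref{B0}, with $\epsilon:=e^{-C_\Omega(1+\Lambda)}$.
\begin{enumerate}[$(i)$]
\item For every $u_0\in H\cap L^3$ there is a solution on some interval $[0,T]$, and there is at most one
solution on any such interval. If $\|u_0\|_3\le\epsilon$, the solution exists on $[0,\tau]$ and
$\|u(t)\|_3\le\epsilon^{-1}\|u_0\|_3$.
\item Assume also that $\beta$ is of class $H^{1/4}$ in time, that is,
\begin{equation}
\label{B1}
\int_0^\tau\!\!\int_0^\tau\frac{\|\beta(t)-\beta(s)\|_{L^q(\bd)}^2}{|t-s|^{3/2}}\dd s\dd t<\infty .
\end{equation}
Then every solution on $[0,T]$ with $u_0\in V$ belongs to $H^1(0,T,H)\cap\sC([0,T],V)$, and
$\curl u\in L^2(0,T,L^3)$. If $\|u_0\|_3\le\epsilon$ and $\|u_0\|_V\le R$, where $R$ is arbitrary, then
\begin{equation}
\label{mainest}
\|u\|_{H^1(0,\tau,H)}+\|u\|_{\sC([0,\tau],V)}+\|\curl u\|_{L^2(0,\tau,L^3)}\le C(\Omega,\tau,\beta,R)\,\|u_0\|_V .
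\end{equation}
\item Assume that $\beta$ is given for all $t>0$, that $\beta\xi\cdot\xi\ge0$ for all $\xi\in\R^3$ and that
$\sup_{t\ge0}\int_t^{t+1}\|\beta\|_{L^q(\bd)}^4\dd s<\infty$. If $\|u_0\|_3$ is small enough, then the solution
exists on $[0,\infty)$ and $\|u(t)\|_3\le C(\Omega,\beta)\|u_0\|_3$ for all $t$.
\end{enumerate}
\end{theorem}

Condition \eqref{B1} allows jumps and unbounded coefficients. It holds if $\beta$ is piecewise H\"older
continuous of order $\alpha>1/4$ with values in $L^q(\bd)$. For $q=4$, the quantities $\|u_0\|_3$,
$\iint|\beta|^4$ and \eqref{B1} are all invariant under the Navier-Stokes scaling.

In convex or $\sC^{1,1}$ domains, $(ii)$ implies that $-\Delta u+\nabla\pi\in L^2(0,T,L^2)$. The two terms are
separately square integrable if $\Omega$ is $\sC^{1,1}$ and, in addition, $\beta\in L^2(0,\tau,\sC^\alpha(\bd))$ for
some $\alpha>1/2$; see Proposition~\ref{prop:pressure}. Our second theorem shows that neither of the exponents
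$1/4$ and $1/2$ can be lowered.

\begin{theorem}
\label{thm:sharp}
Let $\Omega$ be the unit ball and $u_0(x)=\kappa(-x_2,x_1,0)$ with $\kappa\ne0$.
\begin{enumerate}[$(i)$]
\item Let $\beta(t,x)=b(t)\,{\rm Id}$ with $b\in L^\infty(0,\tau)$. There is $T_0>0$ such that for all $0<T\le T_0$
$$
u\in H^1(0,T,H)\quad\Longleftrightarrow\quad b\in H^{1/4}(0,T).
$$
There is a nonnegative $b\in\sC^{1/4}([0,\tau])$ for which both properties fail for every $T$.
\item There is a nonnegative function $b$, belonging to $\sC^\alpha(\bd)$ for all $\alpha<1/2$, such that for
$\beta(t,x)=b(x)\,{\rm Id}$ one has $\Delta u(t)\notin L^2$ and $\pi(t)\notin H^1(\Omega)$ for almost all small $t$.
\end{enumerate}
\end{theorem}

The coefficient in Theorem~\ref{thm:sharp}$(ii)$ satisfies the hypotheses of \cite[Theorem~1.1]{MO15} (we refer
to the arXiv version). The separate bounds on $\Delta u$ and $\nabla\pi$ stated there therefore need an extra
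assumption. They rest on \cite[Lemma~2.3]{MO15}, which writes any tangential field in $L^2(\bd)$ as $\nu\times w$
with $w,\curl w\in L^2$; this is possible only if its surface divergence lies in $H^{-1/2}(\bd)$. That lemma is not
used here.

The closest earlier result in Lipschitz domains is due to Mitrea and Monniaux \cite{MM09b}, who treated $L^3$
data for $\beta=0$. For coefficients independent of time, see the survey \cite{MS18} and, in smoother domains,
\cite{AEG18,Ku25,PW18}. For smooth domains and constant friction, Pr\"uss and Wilke \cite{PW18} work in critical
Besov spaces, which we do not consider. For linear equations with time-dependent Robin conditions, H\"older
continuity of order $\alpha>1/4$ was shown to suffice by Arendt and Monniaux \cite{AM16} and Ouhabaz \cite{Ou15}.
Sobolev conditions were introduced by Dier and Zacher \cite{DZ17} and Achache and Ouhabaz \cite{AO19}. The latter
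ask for $H^{\gamma/2}$ regularity of a uniformly bounded perturbation acting on $V\times[H,V]_\gamma$. Since the
trace is bounded on $[H,V]_\gamma$ only for $\gamma>1/2$, this covers bounded coefficients of class $H^\alpha$,
$\alpha>1/4$, but not the endpoint \eqref{B1}. The counterexamples of Fackler \cite{Fa17} and Niebel \cite{Ni26}
concern the exponent $1/2$, which is the threshold when the principal part depends on time.

Our proof uses no non-autonomous theory. We regard both $\beta u$ and $u\times\curl u$ as forces for the
Stokes operator with $\beta=0$, and place them in a single Hilbert space $Y$ containing $L^2(\bd)$ and
$L^{3/2}(\Omega)$. A force in $L^2(0,T,Y)$ produces a velocity in $\sC([0,T],L^3)$ with vorticity in
$L^2(0,T,L^3)$, which closes a fixed point argument in the style of Kato \cite{Ka84}. This step relies on the $L^p$
theory of McIntosh and Monniaux \cite{McIM18}. A force in $H^{1/4}(0,T,Y)$ produces a velocity in $H^1(0,T,H)$, so
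that we never need $u\times\curl u$ to be in $L^2$. The role of $H^{1/4}$ for Neumann data in smooth domains is
classical \cite[Chapter~4]{LM72}, and so is the use of the Fourier transform in time; see \cite{AE16,DZ17} for its
use with non-autonomous forms.

Section~\ref{sec:back} collects known facts on Lipschitz domains. The space $Y$ is introduced in
Section~\ref{sec:stokes} and the linear evolution is studied in Section~\ref{sec:mr}. We prove
Theorem~\ref{thm:main} in Section~\ref{sec:ns} and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{Background material}
\label{sec:back}

Lipschitz domains are connected and lie locally on one side of a Lipschitz graph. We write $\|\cdot\|_p$ and
$\|\cdot\|_{p,\bd}$ for the norms of $L^p=L^p(\Omega)$ and $L^p(\bd)$, and we omit target spaces and trace
operators. Unless otherwise stated, constants depend only on $\Omega$. We define $r\in\{2,4\}$ by
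$\frac1q+\frac1r=\frac12$.

Let $W$ be the space of fields $u\in L^2$ with $\dv u,\curl u\in L^2$, with its graph norm. Its subspaces $W_T$ and
$W_N$ are defined by $\nu\cdot u=0$ and $\nu\times u=0$ respectively. Let $\PP$ be the orthogonal projection of
$L^2$ onto $H$. Its kernel is $\nabla H^1(\Omega)$, so $\PP\phi\in V$ and $\curl\PP\phi=\curl\phi$ whenever
$\phi,\curl\phi\in L^2$.

\begin{proposition}
\label{prop:known}
\begin{enumerate}[$(i)$]
\item {\rm\cite{Cos90}} If $u\in W$ and $\nu\cdot u\in L^2(\bd)$, then $u$ has a trace in $L^2(\bd)$ and
$$
\|u\|_{H^{1/2}(\Omega)}+\|u\|_{2,\bd}\le C\bigl(\|u\|_W+\|\nu\cdot u\|_{2,\bd}\bigr).
$$
In particular, $W_T$ embeds into $L^3$, and compactly into $L^2$.
\item {\rm\cite{ABDG98}} If $\Omega$ is convex or $\sC^{1,1}$, then $W_T$ embeds into $H^1(\Omega)$.
\item Let $p\in\{2,r\}$. If $h\in H^1(\Omega)$ is harmonic and $\partial_\nu h\in L^p(\bd)$, then
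$\|\nabla h\|_{p,\bd}\le C\|\partial_\nu h\|_{p,\bd}$. See {\rm\cite{JK81}} for $p=2$, {\rm\cite{FJR78}} for $\sC^1$
domains and {\rm\cite{GS10}} for convex domains.
\item {\rm\cite[Theorem~4.6]{CMcI10}} There are linear operators $R_1,R_2,K$, bounded from $L^p$ to
$W^{1,p}(\Omega)$ for all $1<p<\infty$, such that $v=\nabla R_1v+R_2\curl v+Kv$ whenever $v,\curl v\in L^p$.
\end{enumerate}
\end{proposition}

The Hodge Laplacians $B_0$ and $B_1$ are the self-adjoint operators in $L^2$ given by the form
$\langle\dv u,\dv v\rangle_\Omega+\langle\curl u,\curl v\rangle_\Omega$ on $W_T$ and on $W_N$ respectively. We put
$M=1+B_1$.

\begin{proposition}
\label{prop:hodge}
\begin{enumerate}[$(i)$]
\item The space $\curl V$ is closed in $L^2$. The orthogonal projection $\mathbb{Q}$ onto it and the projection
$\PP$ are bounded for the $L^p$ norm, $\frac32\le p\le3$.
\item The semigroup $e^{-tB_0}$ is bounded and strongly continuous on $L^3$, and
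$\|\curl e^{-tB_0}v\|_3\le Ct^{-1/2}\|v\|_3$ for $v\in H\cap L^3$.
\item The operator $f\mapsto M\int_{-\infty}^te^{-(t-s)M}f(s)\dd s$ is bounded on $L^2(\R,L^3)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite[Theorems~4.3 and~5.1, Section~7 and Corollary~8.1]{McIM18}, for $p$ in an open interval containing
$[\frac32,3]$ the Hodge decomposition holds in $L^p$, and the Hodge-Dirac operator $D=d+d^*$ and its square have a
bounded holomorphic functional calculus of angle $0$ in $L^p$. The operator $D^2$ is $B_0$ on $1$-forms and $B_1$ on
$2$-forms, and $D=\curl$ on $V$. This gives $(i)$ and $(ii)$ (see also \cite{MM09a}). Assertion $(iii)$ follows by the
Dore-Venni theorem \cite{DV87}, as $M$ is invertible.
\end{proof}

The next lemma is a form of the decomposition used by Costabel \cite{Cos90}.

\begin{lemma}
\label{lem:reg}
There is a linear map $v\mapsto w$ from $H$ to $L^2$ such that $\PP w=v$ and, for $p\in\{\frac32,2,3\}$,
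\begin{equation}
\label{reg1}
\|w\|_p\le C\|v\|_p,\qquad\|w\|_{W^{1,p}(\Omega)}\le C\bigl(\|v\|_p+\|\curl v\|_p\bigr)
\end{equation}
whenever the right-hand sides are finite. Moreover,
\begin{equation}
\label{reg2}
\|v\|_{p,\bd}\le C\|w\|_{p,\bd}\qquad\mbox{for }v\in V,\ p\in\{2,r\}.
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:known}$(iv)$, the field $v-\nabla R_1v$ satisfies the bounds \eqref{reg1}. Extend it to $\R^3$
by Stein's operator, apply the Leray projection of $\R^3$, and call $w$ the restriction of the result to $\Omega$.
These operations are bounded on $L^p$ and $W^{1,p}$, so \eqref{reg1} holds. Also $\dv w=0$ and $v-w=\nabla h$ with
$h\in H^1(\Omega)$. Thus $\PP w=v$, $h$ is harmonic and $\partial_\nu h=-\nu\cdot w$. Now \eqref{reg2} follows from
Proposition~\ref{prop:known}$(iii)$.
\end{proof}

\section{The Hodge-Stokes operator with boundary forces}
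\label{sec:stokes}

Let $L:V\to V'$ be the operator associated with the scalar product of $V$. Since $V$ is densely and compactly
embedded in $H$, there is an orthonormal basis $(\phi_j)$ of $H$ with $L\phi_j=\lambda_j\phi_j$ and
$1\le\lambda_j\to\infty$. For $s\ge0$ we set $V_s=D(L^{s/2})$, with
$\|v\|_{V_s}^2=\sum_j\lambda_j^s|\langle v,\phi_j\rangle|^2$. Thus $V_0=H$, $V_1=V$ and $V_{1/2}=[H,V]_{1/2}$.

Testing with $\PP\psi$, we find $\langle\curl\phi_j,\curl\psi\rangle_\Omega=(\lambda_j-1)\langle\phi_j,\psi\rangle_\Omega$
whenever $\psi,\curl\psi\in L^2$. Hence $(1+B_0)\phi_j=\lambda_j\phi_j$, $\curl\phi_j\in W_N$ and
$M\curl\phi_j=\lambda_j\curl\phi_j$. It follows that $e^{-tL}=e^{-t}e^{-tB_0}$ on $H$ and that
\begin{equation}
\label{commute}
\curl e^{-tL}v=e^{-tM}\curl v,\qquad\curl L^{-1}v=M^{-1}\curl v\qquad(v\in V).
\end{equation}

The norm of $V_{1/2}$ does not control the trace. We therefore add the trace to it and define
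$$
|v|_*^2:=\|v\|_{V_{1/2}}^2+\|v\|_{2,\bd}^2,\qquad v\in V.
$$

\begin{lemma}
\label{lem:ineq}
The space $V_{1/2}$ embeds into $L^3$. For all $v\in V$,
\begin{align}
|v|_*^2&\le C\|v\|_2\|v\|_V,\label{in1}\\[2pt]
|v|_*&\le C\bigl(\|v\|_2+\|\curl v\|_{3/2}\bigr),\label{in2}\\[2pt]
\|v\|_{r,\bd}&\le C\|v\|_V,\label{in3}\\[2pt]
\|v\|_{r,\bd}^2&\le C\|v\|_3\bigl(\|v\|_3+\|\curl v\|_3\bigr).\label{in4}
\end{align}
\end{lemma}

\begin{proof}
The map $v\mapsto w$ of Lemma~\ref{lem:reg} is bounded from $H$ to $L^2$ and from $V$ to $L^6$, hence from $V_{1/2}$
to $L^3$. Since $v=\PP w$, the embedding follows from Proposition~\ref{prop:hodge}$(i)$.

The four inequalities follow from \eqref{reg1}, \eqref{reg2} and classical estimates for $w$. For \eqref{in1} we use
$\|v\|_{V_{1/2}}^2\le\|v\|_2\|v\|_V$ and $\|w\|_{2,\bd}^2\le C\|w\|_2\|w\|_{H^1}$. For \eqref{in2}, note that $\PP$ maps
$L^2$ to $H$ and $H^1(\Omega)$ to $V$, hence $H^{1/2}(\Omega)$ to $V_{1/2}$. Therefore
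$$
|v|_*\le C\bigl(\|w\|_{H^{1/2}}+\|w\|_{2,\bd}\bigr)\le C\|w\|_{W^{1,3/2}}
$$
by the Sobolev and trace embeddings. For \eqref{in3} we use $\|w\|_{4,\bd}\le C\|w\|_{H^1}$. Finally, the $W^{1,1}$
trace inequality for $|w|^4$ and the Gagliardo-Nirenberg inequality give
$$
\|w\|_{4,\bd}^4\le C\|w\|_{9/2}^3\|w\|_{W^{1,3}}\le C\|w\|_3^2\|w\|_{W^{1,3}}^2,
$$
which implies \eqref{in4}.
\end{proof}

Let $Y$ be the dual of $(V,|\cdot|_*)$. It is a separable Hilbert space, continuously embedded in $V'$. If
$f\in L^{3/2}$ and $g\in L^2(\bd)$, then by Lemma~\ref{lem:ineq} the functional
$F:v\mapsto\langle f,v\rangle_\Omega+\langle g,v\rangle_\bd$ belongs to $Y$ and
\begin{equation}
\label{inY}
\|F\|_Y\le C\|f\|_{3/2}+\|g\|_{2,\bd}.
\end{equation}
Note also that $\|Lv\|_Y\le\|v\|_{V_{3/2}}$ for $v\in V_{3/2}$.

\begin{proposition}
\label{prop:curl}
For all $F\in Y$ we have $\|\curl L^{-1}F\|_3\le C\|F\|_Y$. In particular, $\|\curl v\|_3\le C\|v\|_{V_{3/2}}$ for
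$v\in V_{3/2}$.
\end{proposition}

\begin{proof}
Let $\dot V$ be the set of $v\in V$ which are orthogonal in $H$ to all curl-free elements of $V$. We claim that
\begin{equation}
\label{poincare}
|v|_*\le C\|\curl v\|_{3/2},\qquad v\in\dot V.
\end{equation}
Otherwise, by \eqref{in2}, there are $v_n\in\dot V$, bounded in $V_{1/2}$, with $\|v_n\|_2=1$ and
$\|\curl v_n\|_{3/2}\to0$. A subsequence converges in $H$. The limit has norm one, is curl-free and lies in $\dot V$,
which is absurd.

Let $u=L^{-1}F$, so that $\|u\|_V\le C\|F\|_Y$. Given $\psi\in L^2$, write $\mathbb{Q}\psi=\curl v$ with $v\in\dot V$. Then
$$
\langle\curl u,\psi\rangle_\Omega=\langle\curl u,\curl v\rangle_\Omega=\langle F,v\rangle-\langle u,v\rangle_\Omega .
$$
By \eqref{poincare} and Proposition~\ref{prop:hodge}$(i)$, the right-hand side is bounded by
$C\|F\|_Y\|\mathbb{Q}\psi\|_{3/2}\le C\|F\|_Y\|\psi\|_{3/2}$. We conclude by duality.
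\end{proof}

Spaces are complexified whenever resolvents or Fourier transforms appear.

\begin{proposition}
\label{prop:res}
For all $F\in Y$, $t>0$ and $\xi\in\R$,
\begin{align}
\|e^{-tL}F\|_{V_s}&\le Ct^{-\frac14-\frac s2}\|F\|_Y,&&0\le s\le\tfrac32,\label{sg}\\[2pt]
\|(i\xi+L)^{-1}F\|_{V_s}&\le C_s(1+|\xi|)^{\frac s2-\frac34}\|F\|_Y,&&0\le s<\tfrac32.\label{res}
\end{align}
\end{proposition}

\begin{proof}
For $k\ge0$ let $F_k=\sum_{2^k\le\lambda_j<2^{k+1}}\langle F,\phi_j\rangle\phi_j$. By \eqref{in1},
$\|F_k\|_2^2=\langle F,F_k\rangle\le C2^{k/4}\|F\|_Y\|F_k\|_2$. Hence, for any bounded function $\varphi$ on $[1,\infty)$,
$$
\|\varphi(L)F\|_{V_s}^2\le C\|F\|_Y^2\sum_{k\ge0}2^{k(s+\frac12)}\sup_{[2^k,2^{k+1})}|\varphi|^2 .
$$
For $\varphi(\lambda)=e^{-t\lambda}$ the sum is at most $Ct^{-s-1/2}$. For $\varphi(\lambda)=(i\xi+\lambda)^{-1}$ it is at most
$2\sum_k2^{k(s+1/2)}(2^k+|\xi|)^{-2}\le C_s(1+|\xi|)^{s-3/2}$.
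\end{proof}

\section{Maximal regularity for the linear equation}
\label{sec:mr}

For a force $F$ with values in $Y$ we set
$$
\cS F(t)=\int_{-\infty}^te^{-(t-s)L}F(s)\dd s,
$$
the integral being taken in $V'$. Forces defined on $(0,T)$ are extended by zero. For an interval $J$, let $Z(J)$
be the space of continuous functions $u:\overline J\to V_{1/2}$ for which
$$
\|u\|_{Z(J)}:=\sup_J\|u\|_{V_{1/2}}+\|u\|_{L^4(J,V)}+\|\curl u\|_{L^2(J,L^3)}<\infty .
$$

\begin{proposition}
\label{prop:line}
The operator $\cS$ is bounded from $L^2(\R,Y)$ to $Z(\R)$, and from $H^{1/4}(\R,Y)$ to $H^1(\R,H)\cap\sC_b(\R,V)$.
\end{proposition}

\begin{proof}
Let $\theta\in\{0,\frac14\}$, $F\in H^\theta(\R,Y)$ and $u=\cS F$. Then $\hat u(\xi)=(i\xi+L)^{-1}\hat F(\xi)$. Since $Y$ is
a Hilbert space, Plancherel's theorem and \eqref{res} give
\begin{equation}
\label{mixed}
\|u\|_{H^{\theta+\frac34-\frac s2}(\R,V_s)}\le C_s\|F\|_{H^\theta(\R,Y)},\qquad0\le s<\tfrac32 .
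\end{equation}
For $\theta=\frac14$, $s=0$, this is the bound in $H^1(\R,H)$. For $\theta=0$, $s=1$, it gives the bound in $L^4(\R,V)$ by
the Sobolev embedding.

Next let $u_j=\langle u,\phi_j\rangle$ and $p_j(\xi)=|\xi|^{2\theta+3/2}+\lambda_j^{5/4}|\xi|^{2\theta+1/4}$. As
$2\theta+\frac14<1<2\theta+\frac32$, we have $\int_\R p_j^{-1}=c_\theta\lambda_j^{-2\theta-1/2}$ with $c_\theta<\infty$. The
Cauchy-Schwarz inequality and \eqref{mixed} for $s=0$ and $s=\frac54$ yield
$$
\sum_j\lambda_j^{2\theta+\frac12}\|\hat u_j\|_{L^1(\R)}^2\le c_\theta\sum_j\int_\R p_j|\hat u_j|^2\dd\xi
\le C\|F\|_{H^\theta(\R,Y)}^2 .
$$
So $\sum_ju_j\phi_j$ converges in $V_{2\theta+1/2}$ uniformly in time. This proves the bounds in $\sC_b(\R,V_{1/2})$ and
$\sC_b(\R,V)$.

It remains to estimate the vorticity. We know that $u\in L^2(\R,V)$, and \eqref{commute} shows that
$$
M^{-1}\curl u(t)=\curl L^{-1}u(t)=\int_{-\infty}^te^{-(t-s)M}\curl L^{-1}F(s)\dd s .
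$$
Propositions~\ref{prop:hodge}$(iii)$ and~\ref{prop:curl} now give $\|\curl u\|_{L^2(\R,L^3)}\le C\|F\|_{L^2(\R,Y)}$.
\end{proof}

We turn to the initial value problem. For a function $f$ on an interval $J$ with values in a normed space, put
$D_hf(t)=f(t+h)-f(t)$ and
$$
\{f\}_J^2:=\int_0^\infty\!\!\int_{J\cap(J-h)}\|D_hf(t)\|^2\dd t\,\frac{{\rm d}h}{h^{3/2}} .
$$
Let $E_T$ be the space $H^{1/4}(0,T,Y)$ with the norm $\|F\|_{E_T}=T^{-1/4}\|F\|_{L^2(0,T,Y)}+\{F\}_{(0,T)}$.

\begin{theorem}
\label{thm:mr}
Let $u(t)=e^{-tL}u_0+\cS F(t)$ for $0\le t\le T$. The following estimates hold with constants independent of $T$.
\begin{enumerate}[$(i)$]
\item If $u_0\in V_{1/2}$ and $F\in L^2(0,T,Y)$, then
$\|u\|_{Z(0,T)}\le C\bigl(\|u_0\|_{V_{1/2}}+\|F\|_{L^2(0,T,Y)}\bigr)$.
\item If $T\le1$, $u_0\in V$ and $F\in E_T$, then each of the quantities
$$
\|u\|_{H^1(0,T,H)},\quad\|u\|_{\sC([0,T],V)},\quad T^{-\frac14}\|\curl u\|_{L^2(0,T,L^3)},\quad
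\Bigl(\int_0^T\|D_hu\|_{Z(0,T-h)}^2\frac{{\rm d}h}{h^{3/2}}\Bigr)^{\frac12}
$$
is at most $C\bigl(\|u_0\|_V+\|F\|_{E_T}\bigr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We replace the initial condition by a force acting at negative times. Let $F_-(t)=2Le^{tL}u_0$ for $t<0$ and
$F_-(t)=0$ for $t\ge0$. Then $\cS F_-(t)=e^{-|t|L}u_0$, so $u$ is the restriction to $[0,T]$ of $\cS\tilde F$, where
$\tilde F=F_-+F$. For $\theta\in\{0,\frac14\}$,
$$
\|F_-\|_{H^\theta(\R,Y)}^2\le C\sum_j\lambda_j^{3/2}|\langle u_0,\phi_j\rangle|^2
\int_\R\frac{(1+|\xi|)^{2\theta}}{\lambda_j^2+\xi^2}\dd\xi\le C\|u_0\|_{V_{2\theta+1/2}}^2 .
$$
With $\theta=0$, Proposition~\ref{prop:line} gives $(i)$.

Extension by zero is bounded from $H^{1/4}(0,1)$ to $H^{1/4}(\R)$ \cite[Chapter~1, Theorem~11.4]{LM72}. Expanding in an
orthonormal basis of $Y$ and rescaling time, we get $\|F\|_{H^{1/4}(\R,Y)}\le C\|F\|_{E_T}$ for $T\le1$. Thus
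$\|\tilde F\|_{H^{1/4}(\R,Y)}\le C(\|u_0\|_V+\|F\|_{E_T})$, and Proposition~\ref{prop:line} bounds the first two quantities in
$(ii)$. Since $\cS$ commutes with translations, it also gives $\|D_hu\|_{Z(0,T-h)}\le C\|D_h\tilde F\|_{L^2(\R,Y)}$, which
bounds the fourth. For the third, we apply $(i)$ to $\cS F$. For $e^{-tL}u_0$ we use Proposition~\ref{prop:curl} and
$\int_0^T\lambda^{3/2}e^{-2t\lambda}\dd t\le\lambda^{1/2}\min\{1,\lambda T\}\le\lambda T^{1/2}$.
\end{proof}

Data in $L^3$ require a slightly larger class of forces. For a Banach space $X$, let $K_T(X)$ be the Banach space of
all $f\in L^2_{\rm loc}((0,T],X)$ such that
$$
[f]_T:=\sup_{0<t\le T}\|f\|_{L^2(t/2,t,X)}<\infty\qquad\mbox{and}\qquad\lim_{t\to0}\,[f]_t=0 .
$$
It contains $L^2(0,T,X)$. Summing over dyadic intervals gives $\int_0^t\|f\|_X\dd s\le Ct^{1/2}[f]_t$.

\begin{proposition}
\label{prop:kato}
\begin{enumerate}[$(i)$]
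\item If $u_0\in H\cap L^3$, then $a(t)=e^{-tL}u_0$ satisfies $a\in\sC([0,T],H\cap L^3)$, $\curl a\in K_T(L^3)$ and
$\sup_t\|a\|_3+[\curl a]_T\le C\|u_0\|_3$.
\item If $F\in K_T(Y)$, then $\|\cS F\|_{Z(t/2,t)}\le C[F]_t$ for $0<t\le T$. In particular,
$\cS F\in\sC([0,T],V_{1/2})$, $\cS F(0)=0$ and $\curl\cS F\in K_T(L^3)$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$ The continuity and the bound follow from Proposition~\ref{prop:hodge}$(ii)$. If $u_0$ is replaced by $e^{-sL}u_0$,
$s>0$, then $\curl a$ is bounded in $L^3$, so that $[\curl a]_t\to0$. Letting $s\to0$ gives the same property for $u_0$.

$(ii)$ Write $F=F_1+F_2$ on $(0,t)$, with $F_1=F{\bf1}_{(0,t/4)}$. Since $\|F_2\|_{L^2(0,t,Y)}\le2[F]_t$,
Theorem~\ref{thm:mr}$(i)$ handles $\cS F_2$. On $[t/2,t]$ the function $\cS F_1$ is continuous in $V_{3/2}$, and by \eqref{sg}
$$
\|\cS F_1\|_{V_s}\le Ct^{-\frac14-\frac s2}\|F\|_{L^1(0,t,Y)}\le Ct^{\frac14-\frac s2}[F]_t .
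$$
Take $s=\frac12,1,\frac32$ and use Proposition~\ref{prop:curl}.
\end{proof}

\section{The Navier-Stokes system with Robin boundary conditions}
\label{sec:ns}

We define elements $G(t)w$ and $N(u,w)$ of $Y$ by
$$
\langle G(t)w,v\rangle=\langle w,v\rangle_\Omega-\langle\beta(t)w,v\rangle_\bd,\qquad
\langle N(u,w),v\rangle=\langle u\times\curl w,v\rangle_\Omega .
$$
For an interval $J\subset[0,\tau]$ and $u\in\sC(\overline J,L^3)$, put
$$
m_J=\Bigl(\int_J\bigl(1+\|\beta(t)\|_{q,\bd}\bigr)^4\dd t\Bigr)^{1/4},\qquad
d_J(u)=\inf_{z\in L^6}\Bigl(\sup_{t\in J}\|u(t)-z\|_3+|J|^{1/4}\|z\|_6\Bigr).
$$
Note that $|J|\le m_J^4$. The seminorm $d_J$ encodes the familiar splitting of a function in $\sC(\overline J,L^3)$ into a
small part and a regular part (compare \cite{SvW84}). It increases with $J$, and $d_J(u)\le\sup_J\|u\|_3$. If
$u\in\sC([0,T],L^3)$, then $d_J(u)\to0$ as $|J|\to0$, uniformly in $J\subset[0,T]$, because $u$ is uniformly continuous
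and has compact range.

\begin{lemma}
\label{lem:prod}
Let $|J|\le1$. Then
\begin{align}
\|Gw+N(u,w)\|_{L^2(J,Y)}&\le C\bigl(m_J+d_J(u)\bigr)\bigl(\|w\|_{L^4(J,V)}+\|\curl w\|_{L^2(J,L^3)}\bigr),\label{p1}\\[2pt]
\|N(w,u)\|_{L^2(J,Y)}&\le C\sup_J\|w\|_3\,\|\curl u\|_{L^2(J,L^3)},\label{p2}\\[2pt]
\|Gw\|_{L^2(J,Y)}&\le Cm_J\bigl(\sup_J\|w\|_3+\|\curl w\|_{L^2(J,L^3)}\bigr).\label{p3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{inY}, $\|Gw\|_Y\le C\|w\|_2+\|\beta\|_{q,\bd}\|w\|_{r,\bd}$ and, for $z\in L^6$,
$$
\|N(u,w)\|_Y\le C\bigl(\|u-z\|_3\|\curl w\|_3+\|z\|_6\|\curl w\|_2\bigr).
$$
Apply H\"older's inequality in time, with \eqref{in3} for \eqref{p1}, $z=0$ for \eqref{p2}, and \eqref{in4} for \eqref{p3}.
\end{proof}

Fix $u_0\in H\cap L^3$ and let $a(t)=e^{-tL}u_0$. For $F\in K_T(Y)$ we set
$$
u_F=a+\cS F,\qquad\Phi(F)=Gu_F+N(u_F,u_F).
$$
By Proposition~\ref{prop:kato}, \eqref{p2} and \eqref{p3}, $\Phi$ maps $K_T(Y)$ into itself. If $u$ is a solution, the same
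inequalities show that its \emph{force} $F=Gu+N(u,u)$ lies in $K_T(Y)\subset L^1(0,T,V')$, and \eqref{weak} with
$v=\phi_j$ shows that $u=u_F$. Conversely, if $F=\Phi(F)$, then $u_F$ satisfies \eqref{weak} for $v=\phi_j$, and by density for
all $v\in V$. So the solutions are exactly the functions $u_F$ with $F=\Phi(F)$.

With $w=\cS(F_1-F_2)$ we have $\Phi(F_1)-\Phi(F_2)=Gw+N(u_{F_1},w)+N(w,u_{F_2})$. Hence, for $|J|\le1$,
\begin{equation}
\label{lip}
\|\Phi(F_1)-\Phi(F_2)\|_{L^2(J,Y)}\le C\bigl(m_J+d_J(u_{F_1})+\|\curl u_{F_2}\|_{L^2(J,L^3)}\bigr)\|\cS(F_1-F_2)\|_{Z(J)} .
\end{equation}
All of this applies with any initial time in place of $0$, and the restriction of a solution to a subinterval is a
solution. The next two lemmas propagate regularity.

\begin{lemma}
\label{lem:half}
Let $u$ be a solution on $[0,T]$ with force $F$ and $u_0\in V_{1/2}$, and let $J=(0,T)$. Then $F\in L^2(J,Y)$ and
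$u\in Z(J)$. There is $\delta_0\in(0,1]$, depending only on $\Omega$, such that if $m_J+d_J(u)\le\delta_0$, then
$$
\|F\|_{L^2(J,Y)}+\|u\|_{Z(J)}\le C\|u_0\|_{V_{1/2}} .
$$
\end{lemma}

\begin{proof}
Suppose first that $m_J+d_J(u)\le\delta_0$. By \eqref{p1}, Theorem~\ref{thm:mr}$(i)$ and Proposition~\ref{prop:kato}$(ii)$, the
linear operator $\mathcal{T}:f\mapsto G\cS f+N(u,\cS f)$ has norm at most $\frac12$ both on $K_T(Y)$ and on $L^2(J,Y)$, provided
$\delta_0$ is small. We have $F=\mathcal{T}F+f_0$, where $f_0=Ga+N(u,a)$ satisfies $\|f_0\|_{L^2(J,Y)}\le C\|u_0\|_{V_{1/2}}$. Thus
$F=\sum_n\mathcal{T}^nf_0$ in $K_T(Y)$, and the series converges in $L^2(J,Y)$. The estimate follows from
Theorem~\ref{thm:mr}$(i)$.

In general, the smallness condition holds on some $(0,T')$, and $F\in L^2(T',T,Y)$ because $F\in K_T(Y)$.
\end{proof}

\begin{lemma}
\label{lem:one}
There is $\sigma_0\in(0,1]$, depending only on $\Omega$, with the following property. Let $u$ be a solution on $[0,T]$ with
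force $F_*$ and $u_0\in V$. Let $J=(0,T)$ and assume that
$$
\sigma_J:=m_J+\{\beta\}_J+d_J(u)+\|\curl u\|_{L^2(J,L^3)}+\|F_*\|_{L^2(J,Y)}\le\sigma_0,
$$
where $\{\beta\}_J$ is computed in $L^q(\bd)$. Then $\|u\|_{H^1(J,H)}+\|u\|_{\sC(\overline J,V)}\le C\|u_0\|_V$.
\end{lemma}

\begin{proof}
Note that $T\le1$.

\medskip\noindent
{\tt Step~1}: {\em For $F\in E_T$ and $w=u_F$,}
\begin{equation}
\label{tame}
\|\Phi(F)\|_{E_T}\le C\bigl(m_J+\{\beta\}_J+d_J(w)+\|\curl w\|_{L^2(J,L^3)}\bigr)\bigl(\|u_0\|_V+\|F\|_{E_T}\bigr).
\end{equation}
The bound for $T^{-1/4}\|\Phi(F)\|_{L^2(J,Y)}$ follows from \eqref{p1}, the inequality
$\|w\|_{L^4(J,V)}\le T^{1/4}\sup_J\|w\|_V$ and Theorem~\ref{thm:mr}$(ii)$. For $0<t<T-h$,
\begin{align*}
D_h\Phi(F)(t)={}&G(t+h)D_hw(t)+N\bigl(w(t+h),D_hw(t)\bigr)\\
&+N\bigl(D_hw(t),w(t)\bigr)+\bigl(G(t+h)-G(t)\bigr)w(t).
\end{align*}
We estimate the first two terms by \eqref{p1} on $(h,T)$, the third by \eqref{p2}, and the last by \eqref{inY} and \eqref{in3}:
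\begin{align*}
\|D_h\Phi(F)\|_{L^2(0,T-h,Y)}\le{}&C\bigl(m_J+d_J(w)+\|\curl w\|_{L^2(J,L^3)}\bigr)\|D_hw\|_{Z(0,T-h)}\\
&+C\|D_h\beta\|_{L^2(0,T-h,L^q(\bd))}\sup_J\|w\|_V .
\end{align*}
Square, integrate against $h^{-3/2}\dd h$ and apply Theorem~\ref{thm:mr}$(ii)$. This proves \eqref{tame}.

\medskip\noindent
{\tt Step~2}: {\em The force $F_*$ belongs to $E_T$.}

\noindent
Suppose that $F\in E_T$ and $\|F-F_*\|_{L^2(J,Y)}\le\sigma_J$. As $u_F=u+\cS(F-F_*)$, Theorem~\ref{thm:mr}$(i)$ gives
$d_J(u_F)+\|\curl u_F\|_{L^2(J,L^3)}\le C\sigma_J$. For small $\sigma_0$, \eqref{lip} and \eqref{tame} then imply
$$
\|\Phi(F)-F_*\|_{L^2(J,Y)}\le\tfrac12\|F-F_*\|_{L^2(J,Y)},\qquad
\|\Phi(F)\|_{E_T}\le\tfrac12\bigl(\|u_0\|_V+\|F\|_{E_T}\bigr).
$$
By induction, this applies to all terms of the sequence $F_0=0$, $F_{n+1}=\Phi(F_n)$. Hence $F_n\to F_*$ in $L^2(J,Y)$ and
$\|F_n\|_{E_T}\le\|u_0\|_V$. Fatou's lemma gives $\|F_*\|_{E_T}\le\|u_0\|_V$, and Theorem~\ref{thm:mr}$(ii)$ ends the proof.
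\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\tt Step~1}: {\em Uniqueness and local existence.}

\noindent
Let $T\le1$ and $\eta_T=d_{(0,T)}(a)+[\curl a]_T$. We apply \eqref{lip} on the intervals $(t/2,t)$ and use
Proposition~\ref{prop:kato}$(ii)$. This gives a constant $C_0\ge1$ such that for $F_1,F_2\in K_T(Y)$
\begin{equation}
\label{contr}
[\Phi(F_1)-\Phi(F_2)]_T\le C_0\bigl(m_{(0,T)}+\eta_T+[F_1]_T+[F_2]_T\bigr)[F_1-F_2]_T .
\end{equation}
For fixed $F_1$ and $F_2$, the sum in parentheses tends to $0$ with $T$. So two solutions with the same initial value agree
for a short time. By continuity and restarting, they agree on their common interval.

Let $\delta=\min\{\frac1{8C_0},\frac{\delta_0}2\}$ and suppose that
\begin{equation}
\label{small}
m_{(0,T)}\le\delta,\qquad\eta_T\le\delta,\qquad[\Phi(0)]_T\le\delta/2 .
\end{equation}
By \eqref{contr}, $\Phi$ maps the closed ball of radius $\delta$ in $K_T(Y)$ into itself, with Lipschitz constant $\frac12$. It has a
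fixed point $F$, and $[F]_T\le2[\Phi(0)]_T$. For any $u_0\in H\cap L^3$, \eqref{small} holds when $T$ is small.

\medskip\noindent
{\tt Step~2}: {\em Existence on $[0,\tau]$ for small data.}

\noindent
If $m_{(0,T)}\le\delta$, then Proposition~\ref{prop:kato}$(i)$, \eqref{p2} and \eqref{p3} give $\eta_T\le C\|u_0\|_3$ and
$[\Phi(0)]_T\le C(\|u_0\|_3+\|u_0\|_3^2)$. Thus there are $C_1\ge1$ and $0<\epsilon_0\le\min\{\frac{\delta_0}2,\frac{\sigma_0}3\}$,
depending only on $\Omega$, with the following property. On any interval $J$ with $m_J\le\delta$, an initial value $v_0$ with
$\|v_0\|_3\le\epsilon_0$ yields a solution on $\overline J$, bounded in $L^3$ by $C_1\|v_0\|_3$.

Divide $[0,\tau]$ into $n\le1+\Lambda\delta^{-4}$ such intervals, and choose $C_\Omega$ so that $C_1^n\epsilon\le\epsilon_0$ for all
values of $\Lambda$. If $\|u_0\|_3\le\epsilon$, we can solve successively on all the intervals, and
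\begin{equation}
\label{L3bound}
\sup_{[0,\tau]}\|u\|_3\le C_1^n\|u_0\|_3\le\epsilon_0 .
\end{equation}
At each junction the value of $u$ lies in $V_{1/2}$, by the formula $u=a+\cS F$ and Proposition~\ref{prop:kato}$(ii)$.
Lemma~\ref{lem:half} then shows that $\|\curl u\|_3$ is square integrable across the junctions. So $u$ is a solution on
$[0,\tau]$, and $(i)$ is proved.

\medskip\noindent
{\tt Step~3}: {\em Proof of $(ii)$.}

\noindent
Let $u$ be a solution on $[0,T]$ with $u_0\in V$ and force $F_*$. By Lemma~\ref{lem:half}, $F_*\in L^2(0,T,Y)$ and
$\curl u\in L^2(0,T,L^3)$. By \eqref{B0}, \eqref{B1} and absolute continuity of the integral, $\sigma_J\to0$ uniformly as $|J|\to0$.
We divide $[0,T]$ into finitely many intervals with $\sigma_J\le\sigma_0$ and apply Lemma~\ref{lem:one} on each in turn. This
gives $u\in H^1(0,T,H)\cap\sC([0,T],V)$.

Now let $\|u_0\|_3\le\epsilon$ and $\|u_0\|_V\le R$. By \eqref{L3bound}, $d_J(u)\le\epsilon_0$ for every $J$. The estimate of
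Lemma~\ref{lem:half} therefore applies on the $n$ intervals of Step~2, so that
$$
\|F_*\|_{L^2(0,\tau,Y)}+\|\curl u\|_{L^2(0,\tau,L^3)}\le C(\Omega,\Lambda)\|u_0\|_V\le C(\Omega,\Lambda)R .
$$
Take a partition, depending only on $\Omega$, $\tau$ and $\beta$, for which $m_J+\{\beta\}_J\le\sigma_0/3$. By adding at most
$C(\Omega,\Lambda)R^2$ points we make the sum of the last two terms of $\sigma_J$ at most $\sigma_0/3$. The number of applications
of Lemma~\ref{lem:one} is thus controlled by $\Omega,\tau,\beta,R$, and \eqref{mainest} follows.

\medskip\noindent
{\tt Step~4}: {\em Proof of $(iii)$.}

\noindent
By $(i)$ there is $\epsilon_1>0$ such that, for every $s\ge0$, a datum $v_0$ at time $s$ with $\|v_0\|_3\le\epsilon_1$ yields a
solution on $[s,s+2]$, bounded in $L^3$ by $\epsilon_1^{-1}\|v_0\|_3$. Let $u$ be a solution on $[0,T]$, $T\ge2$. For $t_0>0$ it
belongs to $L^2(t_0,T,V)\cap H^1(t_0,T,V')$, so we may test the equation with $u$. We have $(u\times\curl u)\cdot u=0$ and
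$\beta u\cdot u\ge0$. Letting $t_0\to0$, we obtain
$$
\|u(t)\|_2^2+2\int_0^t\|\curl u\|_2^2\dd s\le\|u_0\|_2^2 .
$$
Hence there is $s\in(T-1,T)$ with $\|u(s)\|_3\le C\|u(s)\|_V\le C_2\|u_0\|_3$, where $C_2\ge1$ depends only on $\Omega$. If
$C_2\|u_0\|_3\le\epsilon_1$, we restart at time $s$ and, by uniqueness, extend $u$ to $[0,T+1]$. Induction gives a solution on
$[0,\infty)$, bounded in $L^3$ by $\epsilon_1^{-1}C_2\|u_0\|_3$.
\end{proof}

We finish this section with the pressure.

\begin{proposition}
\label{prop:pressure}
For every solution $u$ on $[0,T]$ there is a unique $\pi\in K_T(L^2)$ with mean value zero such that for all $\phi\in W_T$
\begin{equation}
\label{weakp}
\frac{\rm d}{{\rm d}t}\langle u,\phi\rangle_\Omega+\langle\curl u,\curl\phi\rangle_\Omega+\langle\beta u,\phi\rangle_\bd
-\langle\pi,\dv\phi\rangle_\Omega=\langle u\times\curl u,\phi\rangle_\Omega .
\end{equation}
In particular, the first equation of \eqref{RNS} holds in the sense of distributions. If \eqref{B1} holds and $u_0\in V$, then
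$\pi\in L^2(0,T,L^2)$, and the following is true.
\begin{enumerate}[$(i)$]
\item If $\Omega$ is convex or $\sC^{1,1}$, then $u\times\curl u$ and $-\Delta u+\nabla\pi$ belong to $L^2(0,T,L^2)$.
\item If $\Omega$ is $\sC^{1,1}$ and $\beta\in L^2(0,\tau,\sC^\alpha(\bd))$ for some $\alpha>\frac12$, then $\Delta u$ and $\nabla\pi$
belong to $L^2(0,T,L^2)$, and $\nu\times\curl u=[\beta u]_{\rm tan}$ on $\bd$ for almost all $t$.
\end{enumerate}
In the situation of \eqref{mainest}, all these functions have norm at most $C(\Omega,\tau,\beta,R)\|u_0\|_V$.
\end{proposition}

\begin{proof}
Let $\mathcal{N}=\{\psi\in H^1(\Omega);\ \nabla\psi\in W_T\}$ be the domain of the Neumann Laplacian. Then
$W_T=V\oplus\nabla\mathcal{N}$, and $\Delta$ maps $\mathcal{N}$ onto the functions in $L^2$ with mean value zero. In view of
\eqref{weak}, the identity \eqref{weakp} is equivalent to
\begin{equation}
\label{defp}
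\langle\pi,\Delta\psi\rangle_\Omega=\langle\beta u,\nabla\psi\rangle_\bd-\langle u\times\curl u,\nabla\psi\rangle_\Omega,
\qquad\psi\in\mathcal{N}.
\end{equation}
By Proposition~\ref{prop:known}$(i)$, $\|\nabla\psi\|_3+\|\nabla\psi\|_{2,\bd}\le C\|\Delta\psi\|_2$. So \eqref{defp} determines $\pi(t)$,
and $\|\pi\|_2\le C(\|\beta u\|_{2,\bd}+\|u\|_3\|\curl u\|_3)$. The integrability in time follows as in \eqref{p2} and \eqref{p3}.

$(i)$ Here $V\subset L^6$, so $\|u\times\curl u\|_2\le C\|u\|_V\|\curl u\|_3$. It remains to apply Theorem~\ref{thm:main}$(ii)$.

$(ii)$ The normal is Lipschitz, and functions in $\sC^\alpha(\bd)$ are multipliers of $H^{1/2}(\bd)$. So for almost all $t$ there is
$w\in H^1(\Omega)$ with trace $(\beta u)\times\nu$ and $\|w\|_{H^1}\le C_\alpha\|\beta\|_{\sC^\alpha}\|u\|_V$. Then
$\nu\times w=[\beta u]_{\rm tan}$ and
\begin{equation}
\label{lift}
\langle\beta u,\phi\rangle_\bd=\langle\curl w,\phi\rangle_\Omega-\langle w,\curl\phi\rangle_\Omega,\qquad\phi\in W_T .
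\end{equation}
Let $\tilde\pi\in H^1(\Omega)$ have mean value zero and $\nabla\tilde\pi=(1-\PP)(u\times\curl u-\curl w)$. By \eqref{lift} it
satisfies \eqref{defp}, so $\pi=\tilde\pi$. This bounds $\nabla\pi$, and $(i)$ then bounds $\Delta u=-\curl\curl u$.

Finally, \eqref{weakp} and \eqref{lift} show that $z=\curl u-w$ satisfies
$\langle\curl z,\phi\rangle_\Omega=\langle z,\curl\phi\rangle_\Omega$ for all $\phi\in V\oplus\nabla\mathcal{N}$. Since $\mathcal{N}$ is dense in
$H^1(\Omega)$, this extends to all $\phi$ with $\phi,\curl\phi\in L^2$. Hence $\nu\times z=0$. The last assertion follows by inserting
\eqref{mainest} in the bounds above.
\end{proof}

\section{Optimality of the assumptions}
\label{sec:sharp}

In this section $\Omega$ is the unit ball, $\zeta(x)=(-x_2,x_1,0)$ and $u_0=\kappa\zeta\in V$. We fix a smooth function $\chi$ on
$[0,\infty)$ which equals $1$ near $0$ and vanishes on $[\frac12,\infty)$. Constants may now depend on $b$ and $u$.

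\begin{proof}[Proof of Theorem~\ref{thm:sharp}$(i)$]
{\tt Step~1}: {\em The solution is continuous in $V$ on some interval $[0,T_0]$.}

\noindent
Since $b$ is bounded and $V\subset L^6$, we have $\|Gw\|_Y\le C\|w\|_V$ and $\|N(v,w)\|_Y\le C\|v\|_V\|w\|_V$. By \eqref{sg} with
$s=1$, $\cS$ maps $L^\infty(0,T_0,Y)$ to $\sC([0,T_0],V)$ with norm at most $CT_0^{1/4}$. For small $T_0\le1$, the contraction
principle gives a fixed point of $w\mapsto a+\cS(Gw+N(w,w))$ in $\sC([0,T_0],V)$. It is a solution by
Theorem~\ref{thm:mr}$(i)$, hence equal to $u$. Decreasing $T_0$, we may assume that the continuous function
$$
\mu(t):=\langle u(t),\zeta\rangle_\bd
$$
does not vanish on $[0,T_0]$.

Let $T\le T_0$. If $b\in H^{1/4}(0,T)$, then $u\in H^1(0,T,H)$ by Theorem~\ref{thm:main}$(ii)$ with $\tau=T$. From now on we assume
that $u\in H^1(0,T,H)$. Then $f:=u\times\curl u-\partial_tu$ belongs to $L^2(0,T,L^2)$.

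\medskip\noindent
{\tt Step~2}: {\em The product $b\mu$ belongs to $H^{1/4}(0,T)$.}

\noindent
We test the equation with boundary layers. For $0<\ell\le1$ let
$$
v_\ell(x)=\chi\Bigl(\frac{1-|x|}\ell\Bigr)\frac{\zeta(x)}{|x|^2},\qquad\Omega_\ell=\bigl\{1-\tfrac\ell2<|x|<1\bigr\}.
$$
A smooth field $g(|x|)\zeta$ lies in $V$, and $\nu\times\curl(g\zeta)=-(g'(1)+2g(1))\zeta$ on $\bd$. Therefore $v_\ell\in V$,
$v_\ell=\zeta$ on $\bd$ and $\nu\times\curl v_\ell=0$ on $\bd$. Moreover $|v_\ell|+\ell^2|\Delta v_\ell|\le C{\bf1}_{\Omega_\ell}$.
After an integration by parts, \eqref{weak} becomes
$$
b(t)\mu(t)=\langle f(t),v_\ell\rangle_\Omega+\langle u(t),\Delta v_\ell\rangle_\Omega .
$$
Put $I(t,\ell)=\int_{\Omega_\ell}(|f(t)|+|\partial_tu(t)|)\dd x$. Given $0<h<T$, we choose $\ell=\sqrt h$ and obtain
$$
\|D_h(b\mu)\|_{L^2(0,T-h)}\le2\|\langle f,v_\ell\rangle_\Omega\|_{L^2(0,T)}
+h\|\langle\partial_tu,\Delta v_\ell\rangle_\Omega\|_{L^2(0,T)}\le C\|I(\cdot,\ell)\|_{L^2(0,T)} .
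$$
Since $h^{-3/2}\dd h=2\ell^{-2}\dd\ell$, Hardy's inequality in the radial variable gives
$$
\{b\mu\}_{(0,T)}^2\le C\int_0^T\!\!\int_0^1\Bigl(\frac{I(t,\ell)}\ell\Bigr)^2\dd\ell\dd t
\le C\int_0^T\bigl(\|f\|_2^2+\|\partial_tu\|_2^2\bigr)\dd t<\infty .
$$

\medskip\noindent
{\tt Step~3}: {\em Conclusion.}

\noindent
By \eqref{in1} and Step~1, $|D_h\mu|^2\le C\|D_hu\|_2$. Hence $\|D_h\mu\|_{L^2(0,T-h)}^2\le Ch$ and $\mu\in H^{1/4}(0,T)$. Now
$\mu(t+h)D_hb(t)=D_h(b\mu)(t)-b(t)D_h\mu(t)$. As $b$ and $1/\mu$ are bounded, $b\in H^{1/4}(0,T)$.

For the last assertion take the Weierstrass function $b(t)=\sum_{k\ge0}2^{-k/4}(1+\cos2^kt)$, which is of class $\sC^{1/4}$. If
$0\ne\rho\in\sC_c^\infty(0,T)$, then $\widehat{\rho b}(2^k+\xi)=\frac122^{-k/4}\hat\rho(\xi)+O(2^{-k})$ for $|\xi|\le1$. For large $k$,
each interval $[2^k-1,2^k+1]$ thus contributes at least a fixed positive amount to $\int|\xi|^{1/2}|\widehat{\rho b}|^2\dd\xi$. So
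$b\notin H^{1/4}(0,T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}$(ii)$]
We take $b(x)=b_0(x_1)$, where
$$
b_0(s)=\sum_{k\ge1}k\,2^{-k/2}\bigl(1+\cos2^ks\bigr).
$$
This function is nonnegative and of class $\sC^\alpha$ for all $\alpha<\frac12$. Condition \eqref{B1} is trivial, so
$u\in H^1(0,T,H)\cap\sC([0,T],V)$. Fix a nonzero, nonnegative $\rho\in\sC_c^\infty(-1,1)$ and set
$$
\mu_1(t)=\int_\bd\rho(x_1)\,x_2\,u_1(t,x)\dd\sigma ,
$$
where $u_1$ is the first component of $u$. This function is continuous and $\mu_1(0)=-\kappa\int_\bd\rho(x_1)x_2^2\dd\sigma\ne0$. By
Proposition~\ref{prop:pressure}$(i)$, for almost all $t$ the conditions $\Delta u(t)\in L^2$ and $\pi(t)\in H^1(\Omega)$ are equivalent.
It suffices to show that they force $\mu_1(t)=0$.

So fix $t$ such that \eqref{defp} holds, $u\times\curl u\in L^2$ and $\pi\in H^1(\Omega)$. Then
\begin{equation}
\label{surfdiv}
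|\langle bu,\nabla\psi\rangle_\bd|=|\langle u\times\curl u-\nabla\pi,\nabla\psi\rangle_\Omega|\le C\|\nabla\psi\|_2,
\qquad\psi\in\mathcal{N}.
\end{equation}
Let $\varphi_k(x)=\rho(x_1)x_2\sin(2^kx_1)$ and $\psi_k(x)=\chi\bigl(2^k(1-|x|)\bigr)\varphi_k(x/|x|)$. Then $\psi_k\in\mathcal{N}$ and
$\|\nabla\psi_k\|_2\le C2^{k/2}$. Since $u$ is tangential,
$$
u\cdot\nabla\psi_k=u\cdot\nabla\varphi_k=2^k\rho(x_1)x_2u_1\cos(2^kx_1)+O(|u|)\qquad\mbox{on }\bd .
$$
In the coordinates $x=(s,\sqrt{1-s^2}\cos\vartheta,\sqrt{1-s^2}\sin\vartheta)$ we have ${\rm d}\sigma={\rm d}s\dd\vartheta$. With
$U(s)=\rho(s)\int_0^{2\pi}x_2u_1\dd\vartheta$, the estimate \eqref{surfdiv} therefore yields
\begin{equation}
\label{osc}
\Bigl|\int_\R b_0(s)U(s)\cos(2^ks)\dd s\Bigr|\le C2^{-k/2}.
\end{equation}
The trace of $u$ lies in $H^{1/2}(\bd)$, so $U$ is a compactly supported function in $H^{1/2}(\R)$. If $\tilde\rho\in\sC_c^\infty(\R)$
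equals $1$ on its support, then
$$
|\hat U(\xi)|\le C\|U\|_{H^{1/2}}\|\tilde\rho\,e^{i\xi\cdot}\|_{H^{-1/2}}\le C|\xi|^{-1/2}.
$$
The function $b_0(s)\cos(2^ks)$ is a trigonometric series with constant term $\frac k22^{-k/2}$. All its other frequencies have modulus at
least $2^{k-1}$, and the sum of the moduli of its coefficients is bounded independently of $k$. As $\int U=\mu_1(t)$, the integral in
\eqref{osc} equals $\frac k22^{-k/2}\mu_1(t)+O(2^{-k/2})$. Thus $k|\mu_1(t)|\le C$ for all $k$, and $\mu_1(t)=0$.
\end{proof}

\end{document}
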